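\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp asymptotics in a heavy tailed Poissonian potential]
{Sharp asymptotics for Brownian motion in a heavy tailed Poissonian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brownian motion; Poissonian potential; parabolic Anderson model; integrated density of states; Gumbel law}
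\subjclass[2020]{Primary 60K37; Secondary 82B44, 60G70}

\begin{abstract}
We study Brownian motion in $\R^d$ killed by a Poissonian potential whose shape function decays like $|x|^{-\alpha}$, where $d<\alpha<d+2$. Pastur and Fukushima found the first two terms in the logarithm of the moments of the survival probability. We determine every positive moment up to a factor $1+o(1)$, in all dimensions and for all $\alpha$ in this range. The integrated density of states near zero is determined to the same precision. For a fixed environment, we expand the logarithm of the survival probability down to the order at which it becomes random. The remainder has a Gumbel limit law, and we find its almost sure size.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the probability that a Brownian particle survives for a long time among randomly placed traps of long range. The same quantity is the total mass in the parabolic Anderson model, and it is governed by the low lying spectrum of a random Schr\"odinger operator. A general reference is \cite{Szn98}.

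Let $(\{B_s\}_{s\ge0},P_x)$ be Brownian motion in $\R^d$, $d\ge1$, with generator $\kappa\Delta$. Let $(\omega=\sum_i\delta_{\omega_i},\P)$ be a Poisson point process of intensity $\nu>0$. With $v(x)=|x|^{-\alpha}$ and $\hat v=v\wedge1$, put
\[
 V(x)=\sum_i\hat v(x-\omega_i),\qquad
 u(t,x)=E_x\left[\exp\set{-\int_0^tV(B_s)\dd s}\right],
\]
and $u(t)=u(t,0)$. We write $\lambda_1(D)\le\lambda_2(D)\le\cdots$ for the Dirichlet eigenvalues of $-\kappa\Delta+V$ in a bounded open set $D$, and $Q_\ell=(-\ell,\ell)^d$. The integrated density of states is
\begin{equation}\label{IDS}
 N(\lambda)=\lim_{\ell\to\infty}|Q_\ell|^{-1}\E\bigl[\#\{k:\lambda_k(Q_\ell)\le\lambda\}\bigr].
\end{equation}
By superadditivity, the limit exists and equals the supremum over $\ell$; see \cite{KM82}.

\subsection{Early studies}
For $\alpha>d+2$, the leading term of $\log\E[u(t)]$ is of order $t^{d/(d+2)}$ and was found by Donsker and Varadhan \cite{DV75}. The case $\alpha=d+2$ is treated by \^Okura \cite{Oku81}. From now on we consider the heavy tailed case $d<\alpha<d+2$. Here it is known that, for $p>0$,
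\begin{equation}\label{known}
 \E[u(t)^p]=\exp\set{-a_1(pt)^{\frac d\alpha}-(a_2+o(1))(pt)^{\frac{\alpha+d-2}{2\alpha}}}.
\end{equation}
With $\sigma_d$ the area of the unit sphere, the constants are
\[
 a_1=\frac{\nu\sigma_d}{d}\Gamma\Bigl(\frac{\alpha-d}{\alpha}\Bigr),\qquad
 a_2=d\sqrt{\kappa C_0},\qquad
 C_0=\frac{\nu\alpha\sigma_d}{2d}\Gamma\Bigl(\frac{2\alpha-d+2}{\alpha}\Bigr).
\]
The first term is due to Pastur \cite{Pas77}. The second is due to Fukushima \cite{Fuk11}, whose proof uses the theory of G\"artner and K\"onig \cite{GK00}. The paper \cite{Fuk11} also gives two terms of $\log N(\lambda)$ and, almost surely, of $\log u(t)$. Later, Fukushima \cite{Fuk13} proved that under the annealed path measure the potential is locally parabolic and the rescaled path converges to an Ornstein--Uhlenbeck process with a random center. We know of no refinement of the three two-term expansions.

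\begin{remark}
The constant $a_2$ is the lowest eigenvalue of $-\kappa\Delta+C_0|x|^2$, in agreement with the variational formula in \cite{Fuk11,Fuk13}. The closed form printed in the arXiv version of \cite{Fuk11} differs from it by a factor $\sqrt d$.
\end{remark}

\subsection{Motivation and results}
Formula \eqref{known} leaves a stretched exponential factor undetermined. The corresponding estimate of $N(\lambda)$ is too coarse to resolve the spacing of the lowest eigenvalues in a large box, and that spacing controls the fluctuations of $\log u(t)$. Our aim is to remove these errors. Put
\[
 \theta_k=\frac d\alpha-(k-1)\frac{d+2-\alpha}{2\alpha},\qquad
 K=\max\{k:\theta_k\ge0\}=1+\Bigl\lfloor\frac{2d}{d+2-\alpha}\Bigr\rfloor .
\]
The exponents in \eqref{known} are $\theta_1$ and $\theta_2$. In Section~\ref{trial} we continue $a_1,a_2$ to a sequence $(a_k)$ by an explicit recursion, and we set
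\[
 \Phi(t)=\sum_{k=1}^Ka_kt^{\theta_k}.
\]
Our main result is the following. Here $\sim$ means that the ratio tends to one.

\begin{theorem}\label{annealed}
Let $d<\alpha<d+2$ and $p\in(0,\infty)$. As $t\to\infty$,
\[
 \E[u(t)^p]\sim\left(\frac{2^{p+1}\sqrt{\kappa C_0}}{p}\right)^{d/2}
 (pt)^{\frac{d(\alpha+d-2)}{4\alpha}}\exp\set{-\sum_{k=1}^Ka_k(pt)^{\theta_k}}.
\]
\end{theorem}

If $\alpha<2$, then $K=2$. If $\alpha\ge2$, there is a third term, with
\begin{equation}\label{a3}
 \theta_3=\frac{\alpha-2}{\alpha},\qquad
 a_3=\frac{\kappa d^2(\alpha-d+4)}{16}\,
 \frac{\Gamma((\alpha-d+4)/\alpha)}{\Gamma((\alpha-d+2)/\alpha)}.
\end{equation}
The number of terms tends to infinity as $\alpha\uparrow d+2$.

The other two results involve the constants
\[
 \varsigma^2=a_1\theta_1(1-\theta_1),\qquad
 c_*=\frac{(C_0/\pi)^{d/2}}{\sqrt{2\pi\varsigma^2}},\qquad
 \gamma=\frac{d(d-3)}{2\alpha},
\]
and two sequences derived from $(a_k)$. Let $\mathcal A(s,w)=\sum_{k=1}^Ka_ks^{k-1}w^{\theta_k}$. For $s=0$, each of the functions
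\begin{equation}\label{crit}
 w\mapsto\mathcal A(s,w)-a_1\theta_1w,\qquad
 w\mapsto\frac{\mathcal A(s,w)-a_1(1-\theta_1)}{w}
\end{equation}
has a critical point at $w=1$, with second derivative $-\varsigma^2$. For small $s$, each therefore has a critical point $w=1+O(s)$ that is analytic in $s$. We write the critical values as $\sum_{k\ge1}l_ks^{k-1}$ and $\sum_{k\ge1}q_ks^{k-1}$, respectively. Thus $l_1=a_1(1-\theta_1)$, $q_1=a_1\theta_1$, $l_2=q_2=a_2$ and, if $K\ge3$,
\[
 l_3=a_3+\frac{\theta_2^2a_2^2}{2\varsigma^2},\qquad
 q_3=a_3+\frac{(1-\theta_2)^2a_2^2}{2\varsigma^2}.
\]
We also need the quenched Lyapunov exponent. If $H_y$ is the hitting time of the closed unit ball around $y$, then almost surely
\begin{equation}\label{beta}
 \beta=-\lim_{|y|\to\infty}\frac1{|y|}\log E_0\left[e^{-\int_0^{H_y}V(B_s)\dd s}:H_y<\infty\right]
\end{equation}
exists and is a deterministic number in $(0,\infty)$; see Lemma~\ref{shape}.

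\begin{theorem}\label{quenched}
Let $d<\alpha<d+2$ and $\tau=\tau(t)=(l_1^{-1}d\log t)^{\alpha/d}$. Define $G_t$ by
\[
 u(t)=\exp\set{-\frac t\tau\left(\sum_{k=1}^Kq_k\tau^{\theta_k}+(d-\gamma)\log\tau-G_t\right)}.
\]
Then, for every $x\in\R$,
\[
 \lim_{t\to\infty}\P(G_t\le x)=\exp\set{-c_*\sigma_d(d-1)!\,\beta^{-d}e^{-x}}.
\]
Moreover, almost surely,
\[
 \liminf_{t\to\infty}\frac{G_t}{\log\log t}=0,\qquad
 \limsup_{t\to\infty}\frac{G_t}{\log\log t}=1.
\]
\end{theorem}

In particular, the deterministic terms approximate $\log u(t)$ almost surely with error $O(t(\log t)^{-\alpha/d}\log\log t)$. No deterministic function achieves this with $o$ in place of $O$.

\begin{theorem}\label{Lifshitz}
Let $d<\alpha<d+2$ and $\rho=(\alpha\lambda/(da_1))^{-\alpha/(\alpha-d)}$. As $\lambda\downarrow0$,
\[
 N(\lambda)\sim c_*\rho^{\gamma}\exp\set{-\sum_{k=1}^Kl_k\rho^{\theta_k}}.
\]
\end{theorem}

In both theorems the terms $k=1,2$ are those of \cite{Fuk11}, where the symbols $l_k,q_k$ are normalized differently.

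\subsection{Ideas and heuristics}
The moments are carried by configurations in which $V$ has one deep and nearly parabolic well. We construct a deterministic function $\phi$ that solves, to high order, the self-consistent equation for the ground state in such a well. The energy $X(z)$ of the translate $\phi(\cdot-z)$ is an affine function of the Poisson configuration, so its Laplace transform is explicit.

The main step is to show that, on the relevant configurations, the principal eigenvalue equals $\min_zX(z)$ up to an error that is negligible even in the exponent. It is enough to control the Hessian of the potential. Indeed, a random constant shifts both quantities equally, a random linear term is removed by minimizing over $z$, and the rest enters quadratically. Since $X$ is parabolic near its minimum with a known curvature, the law of the minimum can then be read off from integrals $\int f(X(z))\dd z$. Their expectations involve only the law of $X(0)$.

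For Theorem~\ref{quenched}, the particle chooses a well by balancing its eigenvalue against the cost of reaching it. Eigenvalues fluctuate on the scale $1/\tau$, so the competing wells lie at distance of order $t/\tau$. The point to prove is that the wells met on the way do not reduce the cost $\beta$ per unit distance.

Several of these ideas have earlier sources. Counting the minima of a trial energy goes back to Halperin and Lax \cite{HL66}. A rigorous linear approximation of this kind for Gaussian lattice potentials is in \cite{CLZ25}. Passing from sojourn integrals to extremes is in the spirit of Berman \cite{Ber82}. Exponential tilting and a local limit theorem were used for this model in \cite{Fuk11}. The two-point Laplace transform was used to confine the well in \cite{Fuk13}, and Proposition~\ref{well} below sharpens the picture obtained there. Removing traps to exhibit a clearing is familiar from, for example, \cite{DFSX20}. Limit laws that come from a competition between eigenvalues and travel costs appear for other models in \cite{BKS18,PS18}.

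\subsection{Outline}
Theorems~\ref{annealed}, \ref{Lifshitz} and~\ref{quenched} are proved, in this order, in Sections~\ref{sec-moment}, \ref{sec-IDS} and~\ref{sec-as}. Section~\ref{appendix} lists the standard facts that we use.

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $d,\alpha,\kappa,\nu$ and on parameters that have been fixed. We always take $t$ large, and $O(t^{-\infty})$ means $O(t^{-j})$ for every $j$. Since $\log\hat v$ is $\alpha$-Lipschitz,
\begin{equation}\label{Lip}
 V(x)\le e^{\alpha|x-y|}V(y)\qquad(x,y\in\R^d).
\end{equation}

\section{Moment asymptotics}\label{sec-moment}
In this section and the next we use the scales
\[
 n=t^{\theta_1},\qquad T=t^{\theta_2},\qquad \e=\sqrt{T/n},\qquad
 r=\sqrt{t/T}=\e t^{1/\alpha},\qquad R=\log t.
\]
Each of $n,T,\e^{-2},r$ is a power of $t$ with exponent in $(0,1)$, and $n\e^{2(k-1)}=t^{\theta_k}$. The points $\eta_i=t^{-1/\alpha}\omega_i$ form a Poisson process of intensity $\nu n$. The rescaled potential is
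\[
 W(x)=r^2V(rx)=\frac1T\sum_iv_t(\e x-\eta_i),\qquad v_t=v\wedge t .
\]

\subsection{The coefficients and the trial function}\label{trial}
The operator $\mathcal H_0=-\kappa\Delta+C_0|x|^2$ has lowest eigenvalue $a_2$, spectral gap $2\sqrt{\kappa C_0}$ and ground state
\[
 \phi_0(x)=(b/\pi)^{d/4}e^{-b|x|^2/2},\qquad b=\sqrt{C_0/\kappa}.
\]
Let $\mathcal S$ consist of the products of $\phi_0$ with polynomials in $|x|^2$. This space is spanned by the radial eigenfunctions of $\mathcal H_0$, so $\mathcal H_0-a_2$ is a bijection of $\mathcal S\cap\phi_0^\perp$.

By Pizzetti's formula, the mean of a smooth function $f$ over the sphere of radius $a$ around $\eta$ has the Taylor series $\sum_{j\ge0}\mathsf c_ja^{2j}\Delta^jf(\eta)$, where $\mathsf c_j^{-1}=2^jj!\prod_{i=0}^{j-1}(d+2i)$. This leads us to define, as formal power series in $y=(y_1,y_2,\dots)$,
\[
 \mathfrak h=v+\sum_{j\ge1}\mathsf c_jy_j\Delta^jv,\qquad
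 F(y)=\nu\int_{\R^d\setminus\{0\}}(1-e^{-\mathfrak h})\dd\eta .
\]
All coefficients of $F$ are finite. They are computed from $F(0)=a_1$ and
\begin{equation}\label{gamma}
 \Delta|\eta|^{-a}=a(a+2-d)|\eta|^{-a-2},\qquad
 \int|\eta|^{-a}e^{-v}\dd\eta=\frac{\sigma_d}\alpha\Gamma\Bigl(\frac{a-d}\alpha\Bigr)\quad(a>d).
\end{equation}
For instance, $\partial_1F(0)=C_0$.

Given a formal series $\varphi=\sum_{k\ge0}s^k\phi_k$ with $\phi_k\in\mathcal S$, substitute $y_j=s^j\int|x|^{2j}\varphi^2$ and set
\[
 \mathcal E=s\kappa\int|\nabla\varphi|^2+F(y),\qquad
 U=\sum_{j\ge1}s^{j-1}\partial_jF(y)|x|^{2j}=\sum_{k\ge0}s^kU_k .
\]
Then $U_0=C_0|x|^2$. For $k\ge1$, $U_k$ is a polynomial in $|x|^2$ that depends only on $\phi_0,\dots,\phi_{k-1}$. We choose $\varphi$ and $\mathfrak e=a_2+\sum_{k\ge1}s^k\mathfrak e_k$ so that
\begin{equation}\label{EL}
 (-\kappa\Delta+U)\varphi=\mathfrak e\varphi,\qquad\int\varphi^2=1 .
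\end{equation}
This can be done in exactly one way. At order $k\ge1$ the equation reads
\[
 (\mathcal H_0-a_2)\phi_k=\sum_{j=1}^k(\mathfrak e_j-U_j)\phi_{k-j}.
\]
Orthogonality of the right hand side to $\phi_0$ fixes $\mathfrak e_k$. The equation then fixes $\phi_k$ up to a multiple of $\phi_0$, and the normalization fixes that multiple. We define the coefficients $a_k$ by
\begin{equation}\label{def-a}
 \mathcal E=\sum_{k\ge1}a_ks^{k-1}.
\end{equation}
This gives the stated values of $a_1$ and $a_2$. Since $\phi_1\perp\phi_0$, it also gives $a_3=\nu(32b^2)^{-1}\int(\Delta^2v-(\Delta v)^2)e^{-v}$, which is \eqref{a3} by \eqref{gamma}.

We shall need one more formal identity:
\begin{equation}\label{envelope}
 s\kappa\int|\nabla\varphi|^2+\nu\int\mathfrak he^{-\mathfrak h}=\sum_{k\ge1}\theta_ka_ks^{k-1}.
\end{equation}
To prove it, let $J_1=s\kappa\int|\nabla\varphi|^2$ and $J_2=\sum_jjy_j\partial_jF$. By \eqref{EL}, the first variation of $\mathcal E$ vanishes in every direction orthogonal to $\varphi$. The direction $x\cdot\nabla\varphi+\frac d2\varphi$ gives $J_1=J_2$, and the direction $\partial_s\varphi$ gives $s\frac{\mathrm d}{\mathrm ds}\mathcal E=J_1+J_2$. By homogeneity, $\nu\int(1-e^{-a\mathfrak h})=a^{d/\alpha}F((a^{-2j/\alpha}y_j)_j)$ for $a>0$. Differentiating at $a=1$, we find that the left hand side of \eqref{envelope} is
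\[
 J_1+\frac d\alpha F-\frac2\alpha J_2
 =\frac d\alpha\mathcal E-\frac{d+2-\alpha}{2\alpha}\,s\frac{\mathrm d\mathcal E}{\mathrm ds},
\]
which equals the right hand side.

We now pass from formal series to functions. Fix an integer $M$ with $\e^M\le t^{-4}$. Fix also a smooth radial function $\chi$ that is supported in $B(0,1)$ and equals one on $B(0,1/2)$. Let $\phi$ be the $L^2$-normalization of $\chi(x/R)\sum_{k\le M}\e^{2k}\phi_k(x)$, and let $\bar U=\sum_{k\le M}\e^{2k}U_k$. The trial energy at $z$ is
\[
 X(z)=\int\bigl(\kappa|\nabla\phi(x)|^2+W(z+x)\phi(x)^2\bigr)\dd x
 =\kappa\|\nabla\phi\|_2^2+\frac1T\sum_ih(\eta_i-\e z),
\]
where $h(\eta)=\int v_t(\e x-\eta)\phi(x)^2\dd x$. Put
\[
 Z_0=\E[e^{-TX(0)}],\qquad \mathrm d\tilde\P_z=Z_0^{-1}e^{-TX(z)}\dd\P .
\]
Under $\tilde\P_z$, the points $\eta_i-\e z$ form a Poisson process of intensity $\nu ne^{-h(\eta)}\dd\eta$.

\begin{lemma}\label{expansion}
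\begin{enumerate}
\item There is a number $\bar{\mathfrak e}$ with $\|(-\kappa\Delta+\bar U-\bar{\mathfrak e})\phi\|_2=O(t^{-2})$.
\item $Z_0\sim e^{-\Phi(t)}$ and $\tilde\E_0[TX(0)]=t\Phi'(t)+o(1)$.
\item Uniformly in $|x|\le4R$,
\[
 \nu\int_{|\eta|>1/R}(\nabla^2v)(\e x-\eta)e^{-h(\eta)}\dd\eta=\nabla^2\bar U(x)+O(t^{-2}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\phi_k$ have Gaussian decay and $R=\log t$, so the cutoff causes errors $O(t^{-\infty})$. Hence (i) follows from \eqref{EL}. For the same reason, $\|\nabla\phi\|_2^2$ and each moment of $\phi^2$ agree up to $O(\e^{2M+2})$ with their formal series, truncated after $s^M$ and evaluated at $s=\e^2$.

For $|\eta|\le1/R$, both $h$ and $v$ are at least $(R/2)^\alpha$. As $\alpha>1$, this region contributes $O(t^{-\infty})$ to the integrals of $h^je^{-h}$ and $|\eta|^{-a}e^{-v}$, for fixed $j,a\ge0$. For $|\eta|>1/R$ and $|x|\le4R$ we have $v_t(\e x-\eta)=v(\e x-\eta)$, and the Taylor remainder of order $j$ in $x$ is $O(|\e x|^jR^jv(\eta))$. Since $\phi$ is radial, Pizzetti's formula gives
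\begin{equation}\label{h}
 h=v+O(\e^2R^2v),\qquad h=\mathfrak h_M+O(t^{-3}v)\qquad(|\eta|>1/R),
\end{equation}
where $\mathfrak h_M$ is $\mathfrak h$ truncated and evaluated as above. Here $v\le R^\alpha$, so $e^{-(h-v)}$ can be expanded through order $\e^{2M}$ with error $O(t^{-3}v)$. We insert this in
\begin{align*}
 -\log Z_0&=n\Bigl(\e^2\kappa\|\nabla\phi\|_2^2+\nu\int(1-e^{-h})\Bigr),\\
 \tilde\E_0[TX(0)]&=n\Bigl(\e^2\kappa\|\nabla\phi\|_2^2+\nu\int he^{-h}\Bigr).
\end{align*}
By \eqref{def-a} and \eqref{envelope}, these equal $\sum_{k\le M+1}a_kt^{\theta_k}$ and $\sum_{k\le M+1}\theta_ka_kt^{\theta_k}$ up to $O(t^{-2})$. This proves (ii).

The left hand side of (iii) is the Hessian of the radial function $x\mapsto\nu\e^{-2}\int_{|\eta|>1/R}v(\e x-\eta)e^{-h}\dd\eta$. Its derivatives of order $j$ are $O(\e^{j-2})$ on $B(0,4R)$. The coefficient of $|x|^{2j}$ in its Taylor series is $\e^{2j-2}$ times $\nu\mathsf c_j\int_{|\eta|>1/R}\Delta^jv\,e^{-h}$. For $j\ge1$, the last quantity agrees up to $O(t^{-3})$ with the truncation of $\partial_jF(y)$, by the same expansion. Taylor's theorem now gives (iii).
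\end{proof}

The next two lemmas describe the fluctuations under the tilted measure. The first is a local limit theorem of the type of \cite[Lemma~11]{Fuk11}.

\begin{lemma}\label{LLT}
Under $\tilde\P_0$, the variable $TX(0)-t\Phi'(t)$ has a density $g_t$, and $\sqrt n\,g_t(\sqrt n\,y)\to(2\pi\varsigma^2)^{-1/2}e^{-y^2/(2\varsigma^2)}$ uniformly in $y\in\R$.
\end{lemma}

\begin{proof}
By \eqref{h} and the bound preceding it, $\nu\int h^2e^{-h}\to\nu\int v^2e^{-v}=\varsigma^2$ and $\int h^3e^{-h}\le C$. By \eqref{Laplace} and Lemma~\ref{expansion}(ii), the characteristic function of $(TX(0)-t\Phi'(t))/\sqrt n$ therefore tends to $e^{-\varsigma^2\xi^2/2}$.

Let $a=1\wedge|\xi|^{-1}$. The shell $\{a/4\le v\le a/2\}$ has volume $ca^{-d/\alpha}$, and $a/8\le h\le a$ on it. Hence
\[
 \int(1-\cos\xi h)e^{-h}\ge c\,(\xi^2\wedge|\xi|^{d/\alpha}).
\]
We apply this at $\xi/\sqrt n$. It bounds the modulus of the characteristic function by $\exp\{-c(\xi^2\wedge|\xi|^{d/\alpha})\}$. Fourier inversion and dominated convergence finish the proof.
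\end{proof}

Let $O_z$ be the event that $|\eta_i-\e z|>1/R$ for all $i$. On this event $W$ is smooth near $\bar B(z,4R)$, and we set
\[
 D_z=\sup_{|x|\le4R}\bigl|\nabla^2W(z+x)-\nabla^2\bar U(x)\bigr|.
\]

\begin{lemma}\label{Hessian}
For every fixed $C_1>0$,
\[
 \tilde\E_z\left[e^{C_1\e n(D_z\wedge D_z^2)}:O_z,\ nD_z^2>\e^{-1/2}\right]=O(t^{-\infty}).
\]
\end{lemma}

\begin{proof}
Take $z=0$ and condition on $O_0$. The points are then Poisson with intensity $\nu ne^{-h}$ on $\{|\eta|>1/R\}$, and $\nabla^2W(x)=n^{-1}\sum_i(\nabla^2v)(\e x-\eta_i)$. Expand each summand in $\e x$. The remainder of order $M$ is at most $t^{-3}|\eta_i|^{-\alpha-2-M}$. With Lemma~\ref{expansion}(iii), this gives
\[
 D_0\le C\max_f\Bigl|\frac1n\sum_if(\eta_i)-\nu\int_{|\eta|>1/R}fe^{-h}\Bigr|+Ct^{-2}.
\]
Here $f$ runs over the partial derivatives of $v$ of orders $2,\dots,M+1$ and the function $|\eta|^{-\alpha-2-M}$. On $\{|\eta|>1/R\}$, each of them satisfies $|f|\le R^C$ and $\int f^2e^{-h}\le C$. Bernstein's inequality \eqref{Bernstein} yields
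\[
 \tilde\P_0(O_0,\ D_0>a)\le C\exp\{-R^{-C}n(a\wedge a^2)\}\qquad(a\ge1/t).
\]
Since $\e$ is a negative power of $t$ and $R=\log t$, the lemma follows by summing over dyadic ranges of $D_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{annealed}}
Fix $A\ge3d$, and let $\Lambda=Q_L$ with $t^{3d}\le L\le t^A$. All estimates below are uniform in $L$. Let $\mu_1<\mu_2\le\cdots$ be the Dirichlet eigenvalues of $-\kappa\Delta+W$ in $\Lambda$. Let $\psi_1\ge0,\psi_2,\dots$ be corresponding orthonormal eigenfunctions, extended by zero. Define
\[
 Z=\E[e^{-T\mu_1}],\qquad\mathrm d\Q=Z^{-1}e^{-T\mu_1}\dd\P .
\]
By the variational principle,
\begin{equation}\label{RR}
 \mu_1\le X(z)\qquad\text{for }z\in\Lambda^-:=Q_{L-R}.
\end{equation}

The following proposition describes the well seen under $\Q$. Its proof is postponed to Section~\ref{proof-well}. The constants and the bounds on the $o(1)$ terms in it are deterministic.

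\begin{proposition}\label{well}
There is an event $\G$ with $\Q(\G^c)=O(t^{-\infty})$ on which there is a point $z_*$, within distance $C$ of $\Lambda$, with the following properties.
\begin{enumerate}
\item $X(z)=X(z_*)+(C_0+o(1))|z-z_*|^2$ on $B(z_*,R)$, and $X\ge\mu_1+1$ on $\Lambda\setminus B(z_*,R)$.
\item $T\mu_1\ge TX(z_*)-\e$ and $\mu_2\ge\mu_1+c$.
\item $W(x)\ge\mu_1-C$ and $\psi_1(x)\le C\exp\{-c(|x-z_*|\wedge R)^2\}$ for $x\in\Lambda$.
\item If $z_*\in\Lambda^-$, then $\|\psi_1-\phi_0(\cdot-z_*)\|_2=o(1)$.
\end{enumerate}
\end{proposition}

Let $\G_0=\G\cap\{B(z_*,R)\subset\Lambda^-\}$ and $I=\int_{\Lambda^-}e^{-T(X(z)-\mu_1)}\dd z$.

\begin{lemma}\label{partition}
We have $\Q[1+I:\G_0^c]=O(t^{-2d})$ and $Z\sim|\Lambda|(C_0T/\pi)^{d/2}e^{-\Phi(t)}$.
\end{lemma}

\begin{proof}
Stationarity gives the exact identity
\begin{equation}\label{identity}
 Z\,\Q[I]=|\Lambda^-|Z_0 .
\end{equation}
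By \eqref{RR}, we always have $I\le|\Lambda|$. By \eqref{RR} and Proposition~\ref{well}(i), $I\le CR^d$ on $\G$. Hence $Z\ge cR^{-d}|\Lambda|Z_0$. On $\G\setminus\G_0$, parts (i) and (ii) give
\[
 e^{-T\mu_1}\le2e^{-TX(z_*)}\le CT^{d/2}\int_{\operatorname{dist}(z,\partial\Lambda)\le3R}e^{-TX(z)}\dd z .
\]
Taking expectations, we get $\Q(\G\setminus\G_0)\le CT^{d/2}R^{d+1}/L$, and the first assertion follows. On $\G_0$ we have $0\le T(X(z_*)-\mu_1)\le\e$, so (i) gives $I=(1+o(1))(\pi/(C_0T))^{d/2}$. Thus $\Q[I]\sim(\pi/(C_0T))^{d/2}$. Now use \eqref{identity} and Lemma~\ref{expansion}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{annealed}]
Fix $p$ and take $L=t^{3d}$. We evaluate $\E[u(t/p)^p]$. Let
\[
 \bar u(x)=E_x\left[e^{-\int_0^{T/p}W(B_s)\dd s}:B_{[0,T/p]}\subset\Lambda\right].
\]
By Brownian scaling, $\bar u(x)\le u(t/p,rx)$. The difference is at most $Ce^{-ct}$ for $x\in Q_{L-t}$. We average over $x$, using stationarity and the inequality $(a+a')^p\le(1+1/t)^pa^p+(1+t)^p(a')^p$. This gives
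\begin{equation}\label{average}
 \E[u(t/p)^p]=(1+o(1))|\Lambda|^{-1}\E\int_\Lambda\bar u^p+O(e^{-ct}).
\end{equation}

By \eqref{semigroup} with $a=1/t$, we have $\bar u\le t^Ce^{-T\mu_1/p}$ if $\mu_1\le t$, and $\bar u\le t^Ce^{-t}$ otherwise. Since $\Phi(t)=o(t)$, the event $\G^c$ contributes $O(t^{-\infty})Z$ to $\E\int_\Lambda\bar u^p$.

On $\G$ we have $W-\mu_1\ge-C$ in $\Lambda$. The Dirichlet semigroup of $-\kappa\Delta+W-\mu_1$ at time one therefore maps $L^2$ to $L^\infty$ with norm at most $C$. By the spectral gap,
\[
 e^{T\mu_1/p}\bar u(x)=\|\psi_1\|_1\psi_1(x)+O(t^{-\infty})\quad\text{uniformly on }\Lambda .
\]
By Proposition~\ref{well}(iii), $e^{T\mu_1}\int_\Lambda\bar u^p$ is bounded on $\G$. By (iii) and (iv), on $\G_0$ it equals
\[
 \|\phi_0\|_1^p\int\phi_0^p+o(1)=\Bigl(\frac{2^{p+1}\pi}{pb}\Bigr)^{d/2}+o(1).
\]
Lemma~\ref{partition} and \eqref{average} now give
\[
 \E[u(t/p)^p]\sim\Bigl(\frac{2^{p+1}C_0T}{pb}\Bigr)^{d/2}e^{-\Phi(t)}.
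\]
Since $C_0/b=\sqrt{\kappa C_0}$, the theorem follows on replacing $t$ by $pt$.
\end{proof}

\subsection{Proof of Proposition~\ref{well}}\label{proof-well}
We say that a property holds \emph{typically} if it fails with $\Q$-probability $O(t^{-\infty})$. The event $\G$ is the intersection of the typical events found below. The grid $\mathcal L=t^{-3}\Z^d\cap Q_{3L}$ has polynomially many points, so we may take union bounds over it. By \eqref{RR}, $Z\ge Z_0\ge e^{-a_1n-CT}$. In particular, for every event $\mathcal B$ and every $z\in\R^d$,
\begin{equation}\label{transfer}
 \Q(\mathcal B)\le\tilde\E_z\bigl[e^{T(X(z)-\mu_1)}:\mathcal B\bigr].
\end{equation}
Let $c_0=1\wedge\sqrt{\kappa C_0}$. The lower bound on $Z$ and \eqref{transfer} show that typically
\begin{equation}\label{apriori}
 \mu_1\le t,\qquad\mu_1\le X(z)+c_0\quad\text{for all }z\in\mathcal L .
\end{equation}

\medskip\noindent\emph{Step 1: confinement.}
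We use the identity
\[
 1-e^{-(f+g)/2}=\tfrac12(1-e^{-f})+\tfrac12(1-e^{-g})+\tfrac12(e^{-f/2}-e^{-g/2})^2 .
\]
The function $1-e^{-v/2}$ is positive and belongs to $L^1\cap L^2$. Its Fourier transform is thus bounded away from zero near the origin, and Plancherel's theorem gives $\|e^{-v(\cdot-\xi)/2}-e^{-v/2}\|_2^2\ge c(|\xi|\wedge1)^2$. Now take $f=v(\e x-\cdot)$ and $g=v(\e y-\cdot)$. Replacing $v$ by $v_t$ changes $\int(1-e^{-(f+g)/2})$ by $O(e^{-t/2})$. Hence \eqref{Laplace} gives, for all $x,y\in\R^d$,
\[
 \E\bigl[e^{-T(W(x)+W(y))/2}\bigr]\le2\exp\set{-a_1n-cT(|x-y|\wedge\e^{-1})^2}.
\]
With the same $c$ and a large $C$, the inequality
\[
 \tfrac12(W(x)+W(y))\ge\mu_1-C+c(|x-y|\wedge\e^{-1})^2
\]
therefore fails with $\Q$-probability at most $e^{-T}$. Typically it holds for all $x,y\in\mathcal L$.

We have $\inf_\Lambda W<\mu_1\le t$, and $\log W$ is $\alpha r$-Lipschitz by \eqref{Lip}. So there is $m\in\mathcal L\cap\Lambda$ with $W(m)\le\mu_1+1$; take the first one in a fixed order. Put $y=m$ and use the Lipschitz bound again to leave the grid. We obtain
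\begin{equation}\label{confine}
 W(x)\ge\mu_1-C+c(|x-m|\wedge\e^{-1})^2\qquad(x\in Q_{2L}).
\end{equation}

Suppose that $\mu_k\le\mu_1+1$. From \eqref{confine} and
\[
 \psi_k(x)=E_x\left[e^{-\int_0^1(W(B_s)-\mu_k)\dd s}\psi_k(B_1):B_{[0,1]}\subset\Lambda\right]
\]
we first get $\|\psi_k\|_\infty\le C$. We then split the expectation according to whether the path leaves $B(x,|x-m|/2)$. This gives
\begin{equation}\label{decay}
 |\psi_k(x)|\le C\exp\{-c(|x-m|\wedge R)^2\}.
\end{equation}
In particular, $\psi_k=O(t^{-\infty})$ outside $B(m,R)$.

\medskip\noindent\emph{Step 2: a clearing.}
Suppose that $|\eta_i-\e m|\le2/R$ for some $i$. Using $\psi_1$ as a test function, we see that deleting this point lowers $T\mu_1$ by at least
\[
 \int v_t(\e x-\eta_i)\psi_1(x)^2\dd x\ge\tfrac12(R/3)^\alpha=:a .
\]
Let $\mathsf N$ count the points $\eta_i\in\e Q_{2L}$ whose deletion lowers $T\mu_1$ by at least $a$. Mecke's formula \eqref{Mecke} gives
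\[
 \E[e^{-T\mu_1}\mathsf N]\le\nu n|\e Q_{2L}|e^{-a}Z=O(t^{-\infty})Z .
\]
So typically there is no point within distance $2/R$ of $\e m$. Then $O_z$ holds for all $z\in B(m,R)$.

\medskip\noindent\emph{Step 3: harmonic approximation.}
On $B(0,4R)$ we have $\nabla^2\bar U=2C_0\mathrm{Id}+O(\e)$. Since $\phi^2$ is even and has bounded second moments, $X(z)\le W(z)+C(1+D_z)$ on $O_z$. If in addition $W(z)\le\mu_1+1$ and $D_z>\e^{1/2}$, then
\[
 T(X(z)-\mu_1)\le Cn\e^2(1+D_z)\le C\e n(D_z\wedge D_z^2),\qquad nD_z^2>\e^{-1/2}.
\]
By \eqref{transfer} and Lemma~\ref{Hessian}, typically this happens at no $z\in\mathcal L$. Hence $D_m\le\e^{1/2}$, and
\begin{equation}\label{convex}
 \nabla^2W=2C_0\mathrm{Id}+O(\e^{1/2})\quad\text{on }B(m,4R).
\end{equation}
By \eqref{confine}, $W\ge W(m)-C$ on $B(m,1)$. With \eqref{convex}, this forces $|\nabla W(m)|\le C$. Thus $W=P+o(1)$ on $B(m,4R)$ for a parabola
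\[
 P(x)=P(m')+C_0|x-m'|^2,\qquad|m'-m|\le C .
\]
It follows that $X=P+a_2+o(1)$ and $\nabla^2X=2C_0\mathrm{Id}+o(1)$ on $B(m,3R)$. So $X$ has a unique critical point $z_*$ in this ball, and $z_*=m'+o(1)$. This proves the first half of (i). The second half follows by integrating \eqref{confine} against $\phi(\cdot-z)^2$. Part (iii) follows from \eqref{confine} and \eqref{decay}.

Let $\hat W$ equal $W$ on $B(m,4R)$ and $P$ elsewhere, and let $\hat{\mathcal H}=-\kappa\Delta+\hat W$ on $L^2(\R^d)$. Since $\|\hat W-P\|_\infty=o(1)$, its two lowest eigenvalues satisfy
\begin{equation}\label{hat}
 \hat\mu_1=X(z_*)+o(1),\qquad\hat\mu_2\ge\hat\mu_1+2c_0-o(1),
\end{equation}
and its ground state is $\phi_0(\cdot-z_*)+o(1)$ in $L^2$. On $\Lambda$ we have $\hat W-W\le C|x-m|^21_{\{|x-m|\ge4R\}}$. By \eqref{decay} and the min-max principle,
\begin{equation}\label{compare}
 \hat\mu_1\le\int\bigl(\kappa|\nabla\psi_1|^2+\hat W\psi_1^2\bigr)\le\mu_1+O(t^{-\infty}),
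\end{equation}
and $\hat\mu_2\le\mu_2+O(t^{-\infty})$ unless $\mu_2>\mu_1+1$.

From now on, let $z$ be a point of $\mathcal L$ nearest to $z_*$. By \eqref{apriori}, $\mu_1\le X(z)+c_0=\hat\mu_1+c_0+o(1)$. Therefore $\mu_2\ge\mu_1+c_0/2$. If $z_*\in\Lambda^-$, then $\mu_1\le X(z_*)=\hat\mu_1+o(1)$, and (iv) follows from \eqref{compare} and the gap in \eqref{hat}.

\medskip\noindent\emph{Step 4: the eigenvalue.}
It remains to prove the first inequality in (ii). Write $W(z+x)=\bar U(x)+\Xi(x)$, so that $|\nabla^2\Xi|\le D_z$ on the support of $\phi$. Since $\bar U$ and $\phi$ are radial,
\[
 \int\nabla\Xi\,\phi^2=\nabla X(z)=O(t^{-3}).
\]
Hence $|\nabla\Xi(0)|\le C(D_z+t^{-3})$, and so $\|(\Xi-\Xi(0))\phi\|_2\le C(D_z+t^{-3})$. With Lemma~\ref{expansion}(i), we get
\[
 \bigl\|(\hat{\mathcal H}-\bar{\mathfrak e}-\Xi(0))\phi(\cdot-z)\bigr\|_2\le C(D_z+t^{-2}).
\]
The energy of $\phi(\cdot-z)$ for $\hat{\mathcal H}$ is $X(z)$, which is at most $\hat\mu_2-c_0$. Temple's inequality \eqref{Temple} and \eqref{compare} thus give $X(z)-\mu_1\le C(D_z^2+t^{-4})$. Also $X(z)-\mu_1\le1$ by \eqref{hat} and \eqref{compare}. Together,
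\[
 T(X(z)-\mu_1)\le C\e^2n(D_z\wedge D_z^2)+Ct^{-3}.
\]
By \eqref{transfer} and Lemma~\ref{Hessian}, typically there is no grid point at which $O_z$, this inequality and $nD_z^2>\e^{-1/2}$ all hold. So $nD_z^2\le\e^{-1/2}$, and
\[
 T(X(z_*)-\mu_1)\le T(X(z)-\mu_1)\le C\e^{3/2}\le\e .
\]
This completes the proof. \qed

\section{The integrated density of states}\label{sec-IDS}
We first find the lower tail of the principal eigenvalue in a box. Put
\[
 \mathcal N(t)=c_*t^\gamma\exp\{t\Phi'(t)-\Phi(t)\}.
\]

\begin{proposition}\label{tail}
Fix $A>4d$, let $t^{4d}\le\ell\le t^A$, and write $\lambda=\Phi'(t)+y/t$. As $t\to\infty$, uniformly in $\ell$ and in $|y|\le t^{\theta_1/3}$,
\[
 \P(\lambda_1(Q_\ell)\le\lambda)\sim\E\bigl[\#\{k:\lambda_k(Q_\ell)\le\lambda\}\bigr]\sim e^y|Q_\ell|\mathcal N(t).
\]
Moreover, $\P(\lambda_1(Q_\ell)\le\lambda)\le Ce^y|Q_\ell|\mathcal N(t)$ for all $y\in\R$.
\end{proposition}

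\begin{proof}
Take $L=\ell/r$ in Section~\ref{sec-moment}, so that $t\lambda_k(Q_\ell)=T\mu_k$. Write
\[
 Y=T\mu_1-t\Phi'(t),\qquad Y_z=TX(z)-t\Phi'(t),\qquad\mathfrak m=|Q_\ell|\mathcal N(t).
\]
Since $r^{-d}T^{d/2}n^{-1/2}=t^\gamma$, Lemmas~\ref{expansion}(ii) and~\ref{partition} give
\begin{equation}\label{EY}
 \E[e^{-Y}]\sim(C_0T/\pi)^{d/2}|\Lambda^-|\,\E[e^{-Y_0}]\sim\sqrt{2\pi\varsigma^2n}\;\mathfrak m .
\end{equation}
Consider
\[
 J(y)=\frac{(C_0T/\pi)^{d/2}}{\Gamma(1+d/2)}\int_{\Lambda^-}(y-Y_z)_+^{d/2}\dd z .
\]
Passing to $\tilde\P_0$ and using \eqref{EY}, we have
\[
 \E[J(y)]\sim e^y\mathfrak m\int_0^\infty\frac{a^{d/2}e^{-a}}{\Gamma(1+d/2)}\sqrt{2\pi\varsigma^2n}\,g_t(y-a)\dd a .
\]
By Lemma~\ref{LLT}, this is at most $Ce^y\mathfrak m$ for all $y$, and it is asymptotic to $e^y\mathfrak m$ if $y=o(\sqrt n)$.

On $\G_0\cap\{y-Y\le T\}$, Proposition~\ref{well}(i) shows that only points $z$ within bounded distance of $z_*$ contribute to $J(y)$. Also $Y\le Y_{z_*}\le Y+\e$ there. Since $\int_{\R^d}(a-|z|^2)_+^{d/2}\dd z=\pi^{d/2}\Gamma(1+d/2)a_+^d/d!$, on this event
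\[
 (1-o(1))\frac{(y-\e-Y)_+^d}{d!}\le J(y)\le(1+o(1))\frac{(y-Y)_+^d}{d!}.
\]
To treat the complement, note that $J(y)+(y-Y)_+^d\le CT^{d/2}(1+I)e^{y-Y}$. On $\{y-Y>T\}$, the same sum is $O(t^{-\infty})e^{y-Y}$ by \eqref{RR}. By \eqref{EY} and Lemma~\ref{partition}, its expectation over the complement is at most $CT^{d/2}\sqrt n\,t^{-2d}e^y\mathfrak m=o(e^y\mathfrak m)$. We conclude that
\begin{equation}\label{Riesz}
 \E[(y-Y)_+^d]/d!\sim e^y\mathfrak m\qquad\text{if }y=o(\sqrt n),
\end{equation}
and that the left hand side is at most $Ce^y\mathfrak m$ for all $y$. The last assertion of the proposition follows, because $\P(Y\le y)\le\E[(y+1-Y)_+^d]$.

Now let $|y|\le n^{1/3}$, where $y$ may depend on $t$. Define
\[
 f_0(x)=\frac{\P(Y\le y+x)}{e^y\mathfrak m},\qquad
 f_k(x)=\frac{\E[(y+x-Y)_+^k]}{k!\,e^y\mathfrak m}\quad(1\le k\le d).
\]
Each $f_{k-1}$ is nondecreasing and has $f_k$ as a primitive. Comparison with difference quotients shows that if $f_k(x)\to e^x$ for all $x$, then so does $f_{k-1}(x)$. By \eqref{Riesz}, this applies successively to $k=d,\dots,1$. Hence $f_0(0)\to1$.

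Finally, $\lambda\le1$ for these $y$, and there are at most $C|Q_\ell|$ eigenvalues in $[0,1]$ because $V\ge0$. By Proposition~\ref{well}(ii),
\[
 \P(\lambda_2(Q_\ell)\le\lambda)\le e^y\,\E[e^{-Y}]\,\Q[e^{-T(\mu_2-\mu_1)}]=O(t^{-\infty})e^y\mathfrak m .
\]
So the higher eigenvalues contribute $o(e^y\mathfrak m)$ to the expected count.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lifshitz}]
Put $s=\rho^{\theta_2-\theta_1}$. Since $\lambda=a_1\theta_1\rho^{\theta_1-1}$,
\[
 \Phi(\rho w)-\lambda\rho w=\rho^{\theta_1}\bigl(\mathcal A(s,w)-a_1\theta_1w\bigr).
\]
Let $w$ be the critical point of the first function in \eqref{crit}, and let $t=\rho w$. Then $t\sim\rho$, $\Phi'(t)=\lambda$ and $\Phi(t)-t\Phi'(t)=\sum_{k\le K}l_k\rho^{\theta_k}+o(1)$. It thus suffices to show $N(\lambda)\sim\mathcal N(t)$.

Take $\ell=t^{4d}$. The lower bound follows from Proposition~\ref{tail}, since the limit in \eqref{IDS} is a supremum. For the upper bound, \eqref{IMS} with $m=t$ gives
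\[
 N(\lambda)\le|Q_\ell|^{-1}\E\bigl[\#\{k:\lambda_k(Q_{\ell+t})\le\lambda+Ct^{-2}\}\bigr].
\]
By Proposition~\ref{tail}, the right hand side is asymptotic to $\mathcal N(t)$.
\end{proof}

\section{Almost sure asymptotics and fluctuations}\label{sec-as}
In this section we work in the original coordinates and drop the notation of Section~\ref{sec-moment}. The next proposition reduces $u(t)$ to eigenvalues. It is proved in Section~\ref{proof-travel}.

\begin{proposition}\label{travel}
Fix $\delta\in(0,\beta)$ and $A>0$. Almost surely, the following hold for all large $t$.
\begin{enumerate}
\item If $|z|\le4t$ and $1\le\ell\le(\log t)^A$, then
\[
 \log u(t)\ge-t\lambda_1(z+Q_\ell)-(\beta+\delta)|z|-\sqrt t .
\]
\item With the maximum taken over integers $k$,
\[
 \log u(t)\le\max_{\sqrt t\le k\le t}\bigl\{-t\lambda_1(B(0,k+1))-(\beta-\delta)k\bigr\}+C\sqrt t .
\]
\end{enumerate}
\end{proposition}

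\subsection{Proof of Theorem~\ref{quenched}}
Write
\[
 \Theta(t)=\frac1\tau\Bigl(\sum_{k=1}^Kq_k\tau^{\theta_k}+(d-\gamma)\log\tau\Bigr),
 \quad\text{so that}\quad G_t=\tau\Bigl(\Theta(t)+\frac{\log u(t)}t\Bigr).
\]
Let $w$ be the critical point of the second function in \eqref{crit} for $s=\tau^{\theta_2-\theta_1}$. Then $\tau'=w\tau$ is a critical point of $a\mapsto(\Phi(a)-d\log t)/a$, and the critical value equals $\Phi'(\tau')$. Hence
\[
 \mathcal N(\tau')\sim c_*\tau^\gamma t^{-d},\qquad
 \tau\Phi'(\tau')=\sum_{k\le K}q_k\tau^{\theta_k}+o(1),\qquad(w-1)\log\tau\to0 .
\]
For $t\in[2^j,2^{j+1})$, put $m=j^A$ and $\ell=m^2$. We fix $A\ge2$ so large that $m\ge(2\tau)^{4d}$ and $\tau m^{d-\alpha}\to0$. Then also $\tau m^{-2}\to0$. For $z\in2\ell\Z^d$ with $|z|\le2^{j+2}$, let
\[
 \lambda_z^\pm=\lambda_1(z+Q_{\ell\pm m}),\qquad\zeta_z=\tau z/t .
\]
The points $\zeta_z$ lie on a lattice with cell volume $\mathsf v=(2\ell\tau/t)^d\to0$. We apply Proposition~\ref{tail} with $\tau'$ in place of $t$, and with $wy+(d-\gamma)\log\tau+o(1)$ in place of $y$. It gives
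\begin{equation}\label{block}
\begin{aligned}
 \P\bigl(\tau(\lambda_z^\pm-\Theta(t))\le y\bigr)&\sim c_*\mathsf ve^y&&\text{uniformly for }y=O(\log\tau),\\
 \P\bigl(\tau(\lambda_z^\pm-\Theta(t))\le y\bigr)&\le C\mathsf ve^{wy}&&\text{for all }y\in\R .
\end{aligned}
\end{equation}

Let $V^\circ(x)=\sum_{|\omega_i-x|<m}\hat v(x-\omega_i)$, and define $\lambda_z^\circ$ like $\lambda_z^-$ with $V^\circ$ in place of $V$. It depends only on the points in $z+Q_\ell$, so the variables $\lambda^\circ_z$ are independent. On the unit cube around $x\in\Z^d$ we have $V-V^\circ\le C\Sigma_x$, where $\Sigma_x=\sum_{|\omega_i-x|>m/2}v(\omega_i-x)$. By \eqref{Laplace}, $\E[e^{m^\alpha\Sigma_x}]\le e^{Cm^d}$, so $\P(\Sigma_x>(C+1)m^{d-\alpha})\le e^{-m^d}$. Therefore
\begin{equation}\label{truncation}
 0\le\tau(\lambda_z^--\lambda_z^\circ)\le C\tau m^{d-\alpha}=o(1)\quad\text{for all }z,
\end{equation}
outside an event that depends only on $j$ and has probability $O(t^{-\infty})$. By the Borel--Cantelli lemma, \eqref{truncation} holds almost surely for large $t$.

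For $b>0$ and $\bullet\in\{+,-,\circ\}$, put
\[
 G^\bullet(t,b)=\max_z\bigl\{\tau(\Theta(t)-\lambda_z^\bullet)-b|\zeta_z|\bigr\}.
\]
By \eqref{IMS}, for each $k\le t$ there is $z$ with $|z|\le k+C\ell$ and $\lambda_z^+\le\lambda_1(B(0,k+1))+Cm^{-2}$. With Proposition~\ref{travel} and \eqref{truncation}, this shows that almost surely
\begin{equation}\label{sandwich}
 G^\circ(t,\beta+\delta)-o(1)\le G_t\le G^+(t,\beta-\delta)+o(1).
\end{equation}

\medskip\noindent\emph{The limit law.}
Fix $x$ and $b$. Let $p_z^\bullet$ be the probability that the term indexed by $z$ in $G^\bullet(t,b)$ exceeds $x$. By \eqref{block}, \eqref{truncation} and dominated convergence, for each of the three symbols $\bullet$ we have $\max_zp_z^\bullet\to0$ and
\[
 \sum_zp_z^\bullet\to c_*\int_{\R^d}e^{-x-b|\zeta|}\dd\zeta=c_*\sigma_d(d-1)!\,b^{-d}e^{-x}.
\]
By independence, $\P(G^\circ(t,b)\le x)\to\exp\{-c_*\sigma_d(d-1)!\,b^{-d}e^{-x}\}$. The same holds for $G^-$ by \eqref{truncation}. It also holds for $G^+$, since $\lambda_z^+\le\lambda_z^-$ and so
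\[
 \P\bigl(G^-(t,b)\le x<G^+(t,b)\bigr)\le\sum_z(p_z^+-p_z^-)\to0 .
\]
Letting $\delta\downarrow0$ in \eqref{sandwich} gives the limit law of $G_t$.

\medskip\noindent\emph{The almost sure bounds.}
Let $t_j=2^j$ and $t\in[t_j,t_{j+1})$. Then $\tau(t)\sim\tau(t_j)$ and $\log j\sim\log\log t$. Also $\Theta(t)=\Theta(t_j)+O(1/\tau)$, because $\mathrm d\Theta/\mathrm d\tau=O(\tau^{\theta_1-2})$ and $\mathrm d\tau/\mathrm d\log t=O(\tau^{1-\theta_1})$. The boxes do not change in this interval. So \eqref{sandwich} with $\delta=\beta/2$ gives, almost surely for large $j$,
\[
 G^\circ(t_j,2\beta)-C\le\frac{\tau(t_j)}{\tau(t)}G_t\le G^+(t_j,\beta/4)+C .
\]
Fix $a>0$. A union bound and \eqref{block} give
\[
 \P\bigl(G^+(t_j,\beta/4)>(1+a)\log j\bigr)\le Cj^{-1-a/2}.
\]
Using \eqref{block} and the independent variables $\lambda_z^\circ\le\lambda^-_z$ with $|\zeta_z|\le1$, we get
\[
 \P\bigl(G^\circ(t_j,2\beta)<-a\log j\bigr)\le\exp\{-cj^a\}.
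\]
Both bounds are summable. Hence, almost surely, all limit points of $G_t/\log\log t$ lie in $[0,1]$. The point $0$ is one of them, because this ratio tends to zero in probability.

Finally, consider at time $t_j$ the event that $\tau(\Theta-\lambda_z^\circ)\ge\log j$ for some $z$ with $1\le|\zeta_z|\le3/2$. Its probability is at least $c/j$. For large $j$ these events depend on the points in disjoint annuli, since $t_{j+1}/\tau(t_{j+1})\sim2t_j/\tau(t_j)$. By the second Borel--Cantelli lemma, infinitely many of them occur. So the upper limit equals one. \qed

\subsection{Proof of Proposition~\ref{travel}}\label{proof-travel}
We use two rough bounds from \cite[Lemma~5 and Proposition~2]{Fuk11}. There is a constant $C_2\ge1$ such that almost surely, for all large $k$,
\begin{equation}\label{rough}
 \sup_{B(0,k)}V\le C_2\log k,\qquad
 \lambda_1(B(0,k))\le\bar\lambda_k:=C_2(\log k)^{-\frac{\alpha-d}d}.
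\end{equation}
Note that $\bar\lambda_k\ge(\log k)^{-2}$. Write $\mathsf e(x,y)=E_x[e^{-\int_0^{H_y}V(B_s)\dd s}:H_y<\infty]$.

The following shape theorem is due to Sznitman for compactly supported shape functions; see \cite[Theorem~5.2.5]{Szn98}. Polynomial tails are treated by Boivin and L\^e \cite{BL19}. We recall the argument in the form that we need.

\begin{lemma}\label{shape}
There is a constant $\beta\in(0,\infty)$ such that \eqref{beta} holds almost surely.
\end{lemma}

\begin{proof}
Let $\mathsf d(x,y)=-\log\inf_{|x'-x|\le1}\mathsf e(x',y)$. It is nonnegative, and it satisfies the triangle inequality by the strong Markov property. If $|x-y|\le1$, then \eqref{Lip} gives $\mathsf d(x,y)\le C(1+V(x))$. Hence $\mathsf d(x,y)\le C\int_{[x,y]}(1+V)$ for $|x-y|\ge1$, where the integral is along the segment. The integrals of $\hat v$ along lines are bounded, so \eqref{Laplace} gives $\E[\exp\int_{[x,y]}V]\le e^{C|x-y|}$. We apply the Borel--Cantelli lemma to pairs of lattice points and use \eqref{rough}. Almost surely, for large $k$,
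\begin{equation}\label{d-Lip}
 \mathsf d(x,y)\le C(|x-y|+\log k)\qquad(x,y\in B(0,k)).
\end{equation}
For each unit vector $\xi$, the subadditive ergodic theorem shows that $\mathsf d(0,k\xi)/k$ converges almost surely to a finite constant $\beta$. By isotropy, $\beta$ does not depend on $\xi$. Using a countable dense set of directions and \eqref{d-Lip}, we get $\mathsf d(0,y)/|y|\to\beta$. By Harnack's inequality for $-\kappa\Delta+V$ in $B(0,2)$, the quantity $\mathsf d(0,y)+\log\mathsf e(0,y)$ stays bounded as $|y|\to\infty$. This proves \eqref{beta}.

For the smaller potential $\sum_i1_{B(\omega_i,1)}$, the limit \eqref{beta} is positive by \cite[Theorem~5.2.5]{Szn98}. Hence $\beta>0$.
\end{proof}

The next lemma says that the points where $V$ is small are sparse.

\begin{lemma}\label{annulus}
Fix $a>0$. There is an integer $j_0$ such that the following holds almost surely for all large $k$. For every $x\in B(0,k)$ there are radii $\varrho_1\ge(\log k)^5$ and $\varrho_2=\varrho_1(\log k)^5\le(\log k)^{10j_0}$ such that $V>a\bar\lambda_k$ on $\{y:\varrho_1\le|y-x|\le\varrho_2\}$.
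\end{lemma}

\begin{proof}
If $V(y)\le a\bar\lambda_k$, then by \eqref{Lip} a nearest point $y'\in\Z^d$ has $V(y')\le C\bar\lambda_k$. The ball of radius $(c_1\log k)^{1/d}$ around $y'$ then contains at most $Cc_1^{\alpha/d}\log k$ Poisson points. For a small fixed $c_1$, this is less than half the expected number. The latter event has probability at most $k^{-c_2}$ for some $c_2>0$.

Choose $j_0$ with $c_2j_0>d+2$. Consider the annuli around $x$ with radii $(\log k)^{5j}$ and $(\log k)^{5(j+1)}$, for $j=1,3,\dots,2j_0-1$. If each of them contains a point with $V\le a\bar\lambda_k$, we obtain $j_0$ disjoint balls of the above kind. As $x$ ranges over $B(0,k)$, there are at most $k^{d+o(1)}$ choices for their centers. The total probability is therefore at most $k^{d-c_2j_0+o(1)}$, which is summable.
\end{proof}

Let $T_D$ be the exit time from $D$, and let $T_k=T_{B(0,k)}$. By \eqref{semigroup} and \eqref{rough}, almost surely for large $k$,
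\begin{equation}\label{stay}
 \sup_xE_x\left[e^{-\int_0^sV(B_a)\dd a}:T_{k+1}>s\right]\le Ck^{d/2}e^{-s\lambda_1(B(0,k+1))}\qquad(s\ge0).
\end{equation}
We now show that the cost of crossing a ball does not drop when almost all of its principal eigenvalue is subtracted from $V$.

\begin{lemma}\label{crossing}
Let $\lambda=\lambda_1(B(0,k+1))-1/k$. Almost surely, as $k\to\infty$,
\[
 E_0\left[e^{-\int_0^{T_k}(V(B_s)-\lambda)\dd s}\right]\le e^{-(\beta-o(1))k}.
\]
\end{lemma}

\begin{proof}
For $x\in B(0,k)$, let $f(x)$ be this expectation with starting point $x$. Let $f_0(x)$ be the same expectation with $\lambda$ replaced by $0$. We begin with three estimates.

First, split according to the integer part of $T_D$ and use \eqref{stay}. For every open $D\subset B(0,k)$, this gives
\begin{equation}\label{poly}
 \sup_{x\in D}E_x\left[e^{-\int_0^{T_D}(V(B_s)-\lambda)\dd s}\right]\le k^C .
\end{equation}
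Second, cover $\partial B(0,k)$ by $Ck^{d-1}$ unit balls. Lemma~\ref{shape} gives $f_0(0)\le e^{-(\beta-o(1))k}$. Third, $f_0$ is subharmonic, so $f_0(y)\le C\int_{B(y,1)}f_0$ when $B(y,1)\subset B(0,k)$. We bound this integral by the Markov property at time one, keeping the paths from $x$ that stay in $B(x,3)$ and using \eqref{rough}. The result is
\begin{equation}\label{Harnack}
 f_0(y)\le k^Cf_0(x)\qquad\text{if }|x-y|\le1\text{ and }B(x,3)\subset B(0,k).
\end{equation}

Fix $\vartheta\in(0,1)$, and let $\mathsf M=\sup_{B(0,k)}f/f_0^\vartheta$. It is finite, by \eqref{poly} and because $f_0$ is bounded away from zero. Choose $x$ with $f(x)\ge\frac12\mathsf Mf_0(x)^\vartheta$. Apply Lemma~\ref{annulus} at $x$ with $a=2/(1-\vartheta)$. We claim that
\begin{equation}\label{near}
 \operatorname{dist}(x,\partial B(0,k))\le2(\log k)^{10j_0}.
\end{equation}
Suppose not. Then the annulus $D=\{\varrho_1<|\cdot-x|<\varrho_2\}$ lies in $B(0,k)$, and $V-\lambda\ge\vartheta V+\bar\lambda_k$ on it. Put $f^*=\sup_{\bar B(x,2\varrho_1)}f$. For $|y-x|=2\varrho_1$, we write
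\[
 f(y)=E_y\left[e^{-\int_0^{T_D}(V(B_s)-\lambda)\dd s}f(B_{T_D})\right]
\]
and use the standard bound $E_y[e^{-sT_{B(y,\varrho)}}]\le Ce^{-c\varrho\sqrt s}$. The paths that exit through the inner sphere contribute at most $Ce^{-c\varrho_1/\log k}f^*$. By H\"older's inequality, the other paths contribute at most
\begin{align*}
 &\mathsf M\,E_y\left[\Bigl(e^{-\int_0^{T_D}V(B_s)\dd s}f_0(B_{T_D})\Bigr)^\vartheta e^{-\bar\lambda_kT_D}:|B_{T_D}-x|=\varrho_2\right]\\
 &\quad\le C\mathsf Mf_0(y)^\vartheta e^{-c\varrho_2/\log k}
 \le Ck^{C\varrho_1}e^{-c\varrho_1(\log k)^4}f(x).
\end{align*}
The last step uses \eqref{Harnack} along the segment from $x$ to $y$, and the choice of $x$. Thus $f\le O(k^{-\infty})f^*$ on $\partial B(x,2\varrho_1)$. By \eqref{poly} for the ball $B(x,2\varrho_1)$, we get $f^*\le O(k^{-\infty})f^*$. This is impossible for large $k$, and \eqref{near} follows.

By \eqref{near} and \eqref{rough}, $f_0(x)\ge k^{-C}P_x(T_k\le1)\ge e^{-(\log k)^C}$. With \eqref{poly}, this gives $\mathsf M\le e^{o(k)}$. Hence $f(0)\le\mathsf Mf_0(0)^\vartheta\le e^{-(\vartheta\beta-o(1))k}$. Finally, let $\vartheta\uparrow1$ along a sequence.
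\end{proof}

\begin{proof}[Proof of Proposition~\ref{travel}]
(i) Write $Q=z+Q_\ell$. Since $V\ge0$, the strong Markov property gives
\[
 u(t)\ge\mathsf e(0,z)\inf_{|y-z|\le1}u(t+1,y).
\]
By Lemma~\ref{shape}, $\inf_{z\in\R^d}e^{(\beta+\delta)|z|}\mathsf e(0,z)>0$ almost surely. A Brownian bridge of duration one from such a point $y$ to a point of $Q$ stays in $B(0,5t)$ with probability at least $1/2$. By \eqref{rough} and the spectral theorem,
\[
 u(t+1,y)\ge e^{-(\log t)^C}\int_Qu(t,x)\dd x\ge e^{-(\log t)^C}e^{-t\lambda_1(Q)}\|\psi\|_1^2,
\]
where $\psi$ is the normalized ground state in $Q$. Moreover, $\|\psi\|_1\ge1/\|\psi\|_\infty\ge ce^{-\lambda_1(Q)}\ge t^{-C}$. This proves (i).

(ii) Let $k_0=\lceil\sqrt t\,\rceil$, and let $k_0\le k\le t$. We use the strong Markov property at $T_k$, then \eqref{stay}, then Lemma~\ref{crossing}. The paths with $T_k\le t<T_{k+1}$ contribute to $u(t)$ at most
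\[
 Ck^{d/2}\exp\{-t\lambda_1(B(0,k+1))+t/k-(\beta-\delta)k\}.
\]
By \eqref{stay}, the paths with $T_{k_0}>t$ contribute at most $t^C\exp\{-t\lambda_1(B(0,k_0+1))\}$. The remaining paths leave $B(0,t)$ by time $t$. They contribute at most $Ce^{-ct}$, which is smaller than the last bound by \eqref{rough}. Summing these bounds proves (ii).
\end{proof}

\section{Appendix}\label{appendix}
The following standard facts were used above.

\medskip\noindent\emph{Poisson processes} (see \cite{LP18}).
Let $\eta$ be a Poisson process with intensity measure $\mu$, and write $\eta(f)=\sum_if(\eta_i)$. If $f$ has constant sign, or is purely imaginary and integrable, then
\begin{equation}\label{Laplace}
 \E[e^{\eta(f)}]=\exp\int(e^f-1)\dd\mu .
\end{equation}
Consequently, for integrable $h\ge0$, weighting by $e^{-\eta(h)}$ and normalizing gives a Poisson process of intensity $e^{-h}\mu$. For bounded integrable $f$ and $a>0$, Bernstein's inequality states that
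\begin{equation}\label{Bernstein}
 \P\Bigl(\Bigl|\eta(f)-\int f\dd\mu\Bigr|>a\Bigr)\le2\exp\set{-\frac{a^2}{2\int f^2\dd\mu+a\|f\|_\infty}}.
\end{equation}
For measurable $g\ge0$, Mecke's formula is
\begin{equation}\label{Mecke}
 \E\sum_ig(\eta_i,\eta-\delta_{\eta_i})=\int\E[g(y,\eta)]\,\mu(\mathrm dy).
\end{equation}

\medskip\noindent\emph{Semigroup bound.}
Let $V$ be any locally bounded nonnegative potential and $D$ a bounded open set. For $0<a\le s$,
\begin{equation}\label{semigroup}
 \sup_xE_x\left[e^{-\int_0^sV(B_{s'})\dd s'}:B_{[0,s]}\subset D\right]\le Ca^{-d/4}|D|^{1/2}e^{-(s-a)\lambda_1(D)}.
\end{equation}
To see this, use the $L^2$ bound for time $s-a$ and the $L^2\to L^\infty$ bound of the free heat semigroup for time $a$.

\medskip\noindent\emph{Temple's inequality.}
Let $\mathcal H$ be self-adjoint with discrete spectrum $\mu_1\le\mu_2\le\cdots$. Let $f$ be a unit vector in its domain with $\mu=\langle f,\mathcal Hf\rangle<\mu_2$. For every real $a$,
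\begin{equation}\label{Temple}
 \mu-\mu_1\le\frac{\|(\mathcal H-a)f\|^2}{\mu_2-\mu}.
\end{equation}
For $a=\mu$, this is a rearrangement of $\langle(\mathcal H-\mu_1)f,(\mathcal H-\mu_2)f\rangle\ge0$, and $a=\mu$ minimizes the right hand side.

\medskip\noindent\emph{IMS localization.}
Let $1\le m\le\ell$, and let $D$ be bounded and open. Then
\begin{equation}\label{IMS}
 \#\{k:\lambda_k(D)\le\lambda\}\le\sum_z\#\{k:\lambda_k(z+Q_{\ell+m})\le\lambda+Cm^{-2}\},
\end{equation}
where $z$ runs over the points of $2\ell\Z^d$ for which $z+Q_{\ell+m}$ meets $D$. Indeed, choose smooth functions $\chi_z$ supported in $z+Q_{\ell+m}$ with $\sum\chi_z^2=1$ and $\sum|\nabla\chi_z|^2\le Cm^{-2}$. The map $f\mapsto(\chi_zf)_z$ is an isometry, and it increases the energy by $\kappa\int f^2\sum|\nabla\chi_z|^2$. The min-max principle then gives \eqref{IMS}.

\end{document}
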